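\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Delocalisation thresholds in one-dimensional models with
band-limited disorder of arbitrary statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-dimensional continuous models with an ergodic potential
whose power spectrum ends at the wavevector $2k_c$. Without assuming
Gaussian statistics or any decay of correlations, we prove that the
energy-averaged Lyapunov exponent has a threshold at every multiple
$nk_c$, below which it is exactly of order $\varepsilon^{2n}$ in the
disorder strength $\varepsilon$, and we compute the coefficient. No choice
of higher cumulants can remove or displace a threshold. For bounded
potentials of any fixed strength we also find the exact rate, in the sense
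of an upper limit, at which the integrated Lyapunov exponent decays at high
energy: it is $\exp[-4(k/k_c)\ln k]$. Hence there is no energy above which
the exponent vanishes identically.
\end{abstract}

{Pacs numbers: 72.15.Rn, 71.23.An, 02.30.Hq}

\section{Introduction}

Spatial correlations can change the localisation length of a
one-dimensional disordered system by orders of magnitude. In the Born
approximation the inverse localisation length $\gamma(k)$ is proportional
to the power spectrum of the potential at the wavevector $2k$. Izrailev and
Krokhin observed that a spectrum which vanishes for $|q|>2k_c$ therefore
produces a mobility edge at $k=k_c$~\cite{IK}. Such band-limited potentials
have since been used in experiments, notably with laser
speckles~\cite{Billy,IKM}.

Tessieri examined this edge by expanding a generalised Lyapunov exponent to
fourth order in the disorder strength $\varepsilon$~\cite{Tes}. He found
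that the scaling changes from $\varepsilon^2$ to $\varepsilon^4$ at $k_c$
and that, for Gaussian disorder, the quartic term ends at $2k_c$. The region
$k>2k_c$ was left open. He also argued that a non-Gaussian cumulant removes
the second threshold and strengthens localisation.

Gurevich and Kenneth~\cite{GK} and Lugan {\it et al.}~\cite{Lugan} then
computed the fourth order for speckles, which are not Gaussian and yet have
a threshold at $2k_c$. By counting momentum transfers, both groups predicted
thresholds at all multiples of $k_c$. More recently, a similar hierarchy was
obtained for Gaussian ``stealthy'' disorder on a lattice~\cite{Vanoni}, and
the fourth order was worked out for stealthy point scatterers~\cite{Yuan}.

These works rest on formal expansions and leave two questions unanswered.
First, counting momenta tells which terms vanish, but not whether the next
one survives for a given ensemble. Second, an expansion in $\varepsilon$
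cannot exclude a true mobility edge at fixed disorder strength. Kotani's
theorem on non-deterministic potentials~\cite{Kotani} does not apply, since
a band-limited potential is an analytic function. The closest rigorous
results known to us concern periodic potentials: gap asymptotics for the
cosine~\cite{LK,AS} and for trigonometric polynomials~\cite{Grigis}, and
superexponential upper bounds on the gaps for entire
potentials~\cite{DM,Poschel}.

Here we answer both questions under very weak assumptions. For every
band-limited ergodic potential with finite moments, and every $n\ge1$, we
prove that
\begin{equation}
c\,\varepsilon^{2n}\le\int_K^{K'}\gamma(k)\,dk\le C\varepsilon^{2n}
\qquad\mbox{if}\quad (n-1)k_c<K<nk_c<K' ,
\label{main1}
\end{equation}
with positive constants and for small $\varepsilon$. We also obtain the
limit of $\varepsilon^{-2n}\gamma(k)\,dk$. The whole sequence of thresholds
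is thus fixed by the binary correlator. In particular, the non-Gaussian
example of~\cite{Tes} cannot be realised, and we exhibit non-Gaussian
potentials which localise less than the Gaussian one with the same
correlator. For bounded potentials we then show that, at any fixed
$\varepsilon>0$,
\begin{equation}
\limsup_{K\to\infty}\frac{1}{K\ln K}\,\ln\int_K^\infty\gamma(k)\,dk
=-\frac{4}{k_c}.
\label{main2}
\end{equation}

Sec.~\ref{form} defines the model. The weak-disorder results are derived in
Sec.~\ref{pert} and applied to the correlator of~\cite{Tes} in
Sec.~\ref{sinc}. Sec.~\ref{strong} contains the proof of
Eq.~(\ref{main2}), and Sec.~\ref{concl} our conclusions.

\section{Formulation of the problem}
\label{form}

\subsection{Definition of the model}

We study the equation
\begin{equation}
-\psi''(x)+\varepsilon U(x)\psi(x)=k^2\psi(x).
\label{model}
\end{equation}
The potential $U$ is real, stationary and ergodic, with zero mean and finite
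moments of all orders. Its power spectrum $S$ is defined by
$\chi_2(x)=\av{U(0)U(x)}=\int e^{iqx}S(dq)$. The only further assumption is
\begin{equation}
\max\,\mathrm{supp}\,S=b=2k_c,\qquad 0<k_c<\infty .
\label{band}
\end{equation}

For a stationary process $X$ we write $\|X\|_p=\av{|X|^p}^{1/p}$. The
operator $D=i\,d/dx$ is self-adjoint for the scalar product
$\av{\overline XY}$, and $De^{-iqx}=qe^{-iqx}$. Let ${\cal B}_a$ be the
class of stationary processes with finite moments and power spectrum
contained in $[-a,a]$.

If $\varphi$ is smooth near $[-a,a]$, it can be cut off outside this
interval, so that $\varphi(D)$ acts on ${\cal B}_a$ as a convolution with a
rapidly decreasing function. It is therefore bounded in every norm
$\|\cdot\|_p$. In particular, $(2\kappa-D)^{-1}$ is analytic in $\kappa$ on
${\cal B}_a$ for $2\kappa\notin[-a,a]$. The choice $\varphi=1$ shows that
almost every realisation of $X\in{\cal B}_a$ is polynomially bounded and has
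its Fourier transform in $[-a,a]$. Realisations are thus entire functions,
with $X(iy)=e^{yD}X(0)$, and
\begin{equation}
{\cal B}_a\cdot{\cal B}_{a'}\subset{\cal B}_{a+a'} .
\label{prod}
\end{equation}
We also have Bernstein's inequality $\|X'\|_p\le a\|X\|_p$. Below, $C$ and
$c$ are positive constants which may change from line to line.

\subsection{Localisation length}

We use the standard Lyapunov exponent
$\gamma=\lim_{x\to\infty}x^{-1}\av{\ln\|{\cal T}(x)\|}\ge0$, where ${\cal T}$
is the transfer matrix of Eq.~(\ref{model}), and we put
\[
\Gamma(K)=\int_K^\infty\gamma(k)\,dk .
\]
Ref.~\cite{Tes} considered instead the generalised exponent
$\lambda=\lim(4x)^{-1}\ln\av{k^2\psi^2+\psi'^2}$, to which we return in
Sec.~\ref{sinc}.

For a complex wavevector $\kappa=k+i\eta$, with $k,\eta>0$, let $\psi_+$ be
the solution which is square integrable at $+\infty$. Then
$m=\psi_+'/\psi_+$ is a stationary solution of the Riccati equation
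$m'+m^2=\varepsilon U-\kappa^2$. Its average $w(\kappa)=\av m$ is analytic,
and $\gamma(\kappa)=-\re w(\kappa)$~\cite{Kotani,PF}. Since $\gamma$ is
subharmonic and locally bounded~\cite{CS}, $\gamma(k+i\eta)$ tends to
$\gamma(k)$ locally in $L^1(dk)$ as $\eta\to0$.

We shall take boundary values by means of a standard estimate
(\cite{Hor}, Theorem~3.1.11). If $h$ is analytic and $|h|\le A\eta^{-s}$ for
$0<\eta\le1$, then for every smooth $f$ of compact support
\begin{equation}
h[f]=\lim_{\eta\to0}\int f(k)h(k+i\eta)\,dk
\quad\mbox{exists, and}\quad |h[f]|\le CA\|f\|_{C^{s+1}} .
\label{bv}
\end{equation}
Here $C$ depends only on the integer $s$ and on the diameter of the support.

\section{Perturbative expansion and general results}
\label{pert}

\subsection{Expansion at complex energy}

With $m=i(\kappa-\tau)$ the Riccati equation becomes
$(2\kappa-D)\tau=\varepsilon U+\tau^2$. Its formal solution
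$\tau=\sum_{j\ge1}\varepsilon^j\tau_j$ is given by
\begin{equation}
\tau_j=(2\kappa-D)^{-1}Q_j,\qquad Q_1=U,\qquad
Q_j=\sum_{l=1}^{j-1}\tau_l\tau_{j-l}\quad(j\ge2).
\label{rec}
\end{equation}
For $\eta>0$ one has
$(2\kappa-D)^{-1}X(x)=-i\int_0^\infty e^{2i\kappa t}X(x+t)\,dt$, an operator
of norm at most $1/(2\eta)$ for every $\|\cdot\|_p$.

To control the remainder, let ${\cal G}$ and ${\cal G}_0$ be the Dirichlet
resolvents on the half-line $x>0$ at energy $\kappa^2$, with and without the
potential. Put $u_0=e^{i\kappa x}$ and $u_{j+1}=-{\cal G}_0Uu_j$. With the
normalisation $\psi_+(0)=1$, we have exactly
\begin{equation}
\psi_+=\sum_{j<N}\varepsilon^ju_j-\varepsilon^N{\cal G}\,Uu_{N-1},\qquad
m(0)=i\kappa-\varepsilon\int_0^\infty Uu_0\psi_+\,dx .
\label{born}
\end{equation}
The second identity follows by differentiating the Wronskian of $u_0$ and
$\psi_+$. The kernel of ${\cal G}_0$ is bounded by
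$e^{-\eta|x-y|}/|\kappa|$, so the inequalities of Minkowski and H\"older give
$\|u_j(x)\|_p\le C\eta^{-j}e^{-\eta x/2}$. The operator norm of ${\cal G}$ is
at most $1/(2k\eta)$ for every realisation.

It follows that $m$ is a polynomial of degree $N$ in $\varepsilon$, up to an
error $O(\varepsilon^{N+1}\eta^{-s})$ in every norm $\|\cdot\|_p$ with
$p<\infty$. Here $s$ depends on $N$, $0<\eta\le1$, and $k$ ranges over a
compact subset of $(0,\infty)$. Inserting this polynomial in the integrated
Riccati equation shows that its coefficients solve the equations
$(2\kappa-D)\tau_j=Q_j$. Their stationary solutions are unique, because the
homogeneous solution $e^{-2i\kappa x}$ grows exponentially. Thus
$w=i\kappa+\sum_{j\le N}\varepsilon^jw_j+O(\varepsilon^{N+1}\eta^{-s})$ with
$w_j=-i\av{\tau_j}$, and Eq.~(\ref{bv}) gives, for real $f$,
\begin{equation}
\int f\gamma\,dk=-\sum_{j=1}^N\varepsilon^j\,\re w_j[f]+O(\varepsilon^{N+1}).
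\label{weak}
\end{equation}

\subsection{The leading term}
\label{lead}

Fix $n\ge1$ and let $\Pi$ be the half-plane $\re\kappa>(n-1)k_c$. By
Eq.~(\ref{prod}), $\tau_j$ and $Q_j$ belong to ${\cal B}_{jb}$. Hence
$\tau_j(\pm\kappa)$, for $j<n$, and $Q_n(\pm\kappa)$ are analytic in the
whole of $\Pi$, real axis included. The recursion also gives
$\overline{\tau_j(\kappa)}=-\tau_j(-\bar\kappa)$ and
$\overline{Q_n(\kappa)}=Q_n(-\bar\kappa)$. The truncated series
\[
\tilde m_\pm=i\Big(\pm\kappa-\sum_{j<n}\varepsilon^j\tau_j(\pm\kappa)\Big)
\]
satisfy
\begin{equation}
\tilde m_\pm'+\tilde m_\pm^2=\varepsilon U-\kappa^2-\rho_\pm,\qquad
\rho_\pm=\varepsilon^nQ_n(\pm\kappa)+O(\varepsilon^{n+1}).
\label{res}
\end{equation}

The next computation is an identity between formal power series in
$\varepsilon$, and serves only to identify the $w_j$. Put
$W=1/(\tilde m_--\tilde m_+)$ and $d=m-\tilde m_+$. Then
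\[
W'/W=\tilde m_++\tilde m_-+W(\rho_--\rho_+),\qquad
d'+2\tilde m_+d+d^2=\rho_+ ,
\]
and therefore $(Wd)'=d+W\rho_+-Wd^2+W^2d(\rho_--\rho_+)$. Derivatives have
zero average, so that
\begin{equation}
w=\av{\tilde m_+-W\rho_+}+\av{Wd^2}-\av{W^2d(\rho_--\rho_+)} .
\label{split}
\end{equation}

The coefficients of the first term are analytic in $\Pi$. For real $\kappa$,
complex conjugation exchanges $\tilde m_+$ with $\tilde m_-$ and $\rho_+$
with $\rho_-$, and it changes the sign of $W$. Twice the real part of the
first term is then $\av{W'/W}=0$.

The other two terms begin at order $\varepsilon^{2n}$. To evaluate them we
use $W=i/(2\kappa)+O(\varepsilon)$,
$d=-i\varepsilon^n\tau_n+O(\varepsilon^{n+1})$ and
$2\kappa\av{\tau_n^2}=\av{\tau_nQ_n}$. The contributions containing
$\av{\tau_nQ_n(\kappa)}$ cancel, and what is left is
$-i\av{Q_n(-\kappa)\tau_n(\kappa)}/(4\kappa^2)$.

Consequently, for $j<2n$ the function $w_j$ is analytic in $\Pi$ and
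imaginary on the real axis. The same holds for $w_{2n}+i\Sigma$, where
\[
\Sigma(\kappa)=\av{\overline{F(\bar\kappa)}\,(2\kappa-D)^{-1}F(\kappa)},
\qquad F(\kappa)=\frac{Q_n(\kappa)}{2\kappa}.
\]

For a compact interval $J\subset((n-1)k_c,\infty)$, let $P_J$ be the spectral
projection of $D/2$ on $J$. We define the on-shell amplitude
\begin{equation}
\Phi_J=\frac1{2\pi i}\oint(\zeta-D/2)^{-1}P_JF(\zeta)\,d\zeta ,
\label{onshell}
\end{equation}
where the contour encircles $J$ in $\Pi$. Since $\Phi_{J'}=P_{J'}\Phi_J$ for
$J'\subset J$, the formula
\begin{equation}
\mu_n(J)=\frac\pi2\,\av{|\Phi_J|^2}
\label{mu}
\end{equation}
defines a positive measure on $((n-1)k_c,\infty)$.

Cauchy's formula and the resolvent identity give
$P_JF(\kappa)=\Phi_J+(2\kappa-D)Y(\kappa)$, with $Y$ analytic near $J$. Near
the interior of $J$, therefore, $\Sigma$ differs from
$\av{\overline{\Phi_J}(2\kappa-D)^{-1}\Phi_J}$ by a function which is analytic
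and real on the real axis. By the spectral theorem, for $f$ supported inside
$J$,
\[
-\re w_{2n}[f]=-\im\Sigma[f]
=\frac\pi2\av{\overline{\Phi_J}f(D/2)\Phi_J}=\int f\,d\mu_n .
\]

\subsection{Position of the thresholds}

As $Q_n\in{\cal B}_{nb}$, the measure $\mu_n$ vanishes beyond $nk_c$. We now
show that its support always reaches this point. This is a weighted analogue
of Titchmarsh's convolution theorem, and we prove it by moving $x$ into the
complex plane. Put $Z=U(iy)/\|U(iy)\|_{2n}$. We claim that
\begin{equation}
\|(D-b)Z\|_{2n}\to0\qquad(y\to\infty).
\label{conc}
\end{equation}
Indeed, let $\varphi$ be smooth, equal to 1 on $[-1,1]$ and zero outside
$[-2,2]$, and put $\varphi_\delta(q)=\varphi((q-b)/\delta)$. The operator
$(D-b)\varphi_\delta(D)$ is a convolution with a kernel of $L^1$ norm
$C\delta$. The remaining multiplier $(q-b)(1-\varphi_\delta(q))e^{yq}$, cut
off outside $[-b-\delta,b+\delta]$, is supported in $q\le b-\delta$. Its
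kernel has $L^1$ norm at most $C_\delta(1+y)^2e^{(b-\delta)y}$. On the other
hand, condition~(\ref{band}) gives
\begin{equation}
\|U(iy)\|_{2n}^2\ge\int e^{2qy}S(dq)\ge c_\delta\,e^{(2b-\delta)y}.
\label{low}
\end{equation}
The upper limit of the norm in Eq.~(\ref{conc}) is thus at most $C\delta$,
for every $\delta>0$.

By Leibniz's rule, $\|(D-jb)Z^j\|_{2n/j}\to0$ for $j\le n$. For $j<n$ and
$\kappa\in\Pi$, the operator $(2\kappa-D)^{-1}$ therefore acts on $Z^j$ as the
number $(2\kappa-jb)^{-1}$, up to an error which tends to zero in that norm.
Let $Q_j[X]$ be the result of the recursion~(\ref{rec}) with $X$ in place of
$U$, and define $t_j(\kappa)$ by $Q_j[e^{-ibx}]=t_je^{-ijbx}$. Induction and
H\"older's inequality give
\[
\|Q_n[Z]-t_n(\kappa)Z^n\|_2\to0 ,
\]
uniformly on compact subsets of $\Pi$.

Take $J=[(n-\frac12)k_c,nk_c]$. Complex translations commute with the
recursion, so Eq.~(\ref{onshell}) yields
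\[
\frac{e^{yD}\Phi_J}{\|U(iy)\|_{2n}^n}=t_n(D/2)\,D^{-1}P_JZ^n+o(1).
\]
The power spectrum of $Z^n$ has unit mass, lies in $q\le nb$ and concentrates
at $nb$. The norm of the right-hand side tends therefore to
$|t_n(nk_c)|/(nb)$.

It remains to compute $t_n$. For the potential $e^{-ibx}$,
Eq.~(\ref{model}) has the solution
$e^{i\kappa x}\sum_j\varepsilon^jc_je^{-ijbx}$, with $c_0=1$ and
$c_j=c_{j-1}/[jb(2\kappa-jb)]$. Here
$\tau=D\ln\sum_j\varepsilon^jc_je^{-ijbx}$, and the only term of $\tau_n$
which is singular at $2\kappa=nb$ is $nb\,c_ne^{-inbx}$. Hence
$t_n(nk_c)=c_{n-1}(nk_c)=b^{2-2n}/[(n-1)!]^2$, which is not zero. Together
with Eq.~(\ref{low}), this completes the proof of our first result.

\medskip\noindent{\bf Theorem 1.} {\it Let $U$ satisfy the assumptions of
Sec.~\ref{form} and let $n\ge1$. For every smooth $f$ with compact support in
$((n-1)k_c,\infty)$,
\begin{equation}
\int f(k)\gamma(k)\,dk=\varepsilon^{2n}\int f\,d\mu_n+O(\varepsilon^{2n+1}),
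\label{th1}
\end{equation}
with $\mu_n$ given by Eqs.~(\ref{rec}), (\ref{onshell}) and~(\ref{mu}). The
largest point of the support of $\mu_n$ is exactly $nk_c$, and as
$y\to\infty$}
\begin{equation}
\int_{k\ge(n-\frac12)k_c}e^{4ky}\,\mu_n(dk)\sim
\frac{\pi\,\av{|U(iy)|^{2n}}}{2n^2\,[(n-1)!]^4\,b^{4n-2}} .
\label{edge}
\end{equation}

\medskip
Bounding the indicator of $[K,K']$ above and below by smooth functions gives
Eq.~(\ref{main1}). For $n=1$ and a continuous spectral density, $\mu_1$ has
the density $\pi S(2k)/(4k^2)$, which is the Born formula. The average over
energy cannot be dropped under our assumptions: for a cosine with a random
phase, $\gamma$ vanishes outside narrow gaps and $\mu_n$ is a single atom.

Eq.~(\ref{edge}) also limits the effect of the statistics. One always has
$\av{|U(iy)|^{2n}}\ge\av{|U(iy)|^2}^n$. For a Gaussian potential Wick's rule
gives asymptotically $n!$ times this lower bound, because
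$\av{U(iy)^2}=\chi_2(0)$ stays bounded. Thus, at fixed correlator,
non-Gaussian disorder can reduce the weight~(\ref{edge}) of the $n$-th
threshold by at most a factor $n!$.

\section{Disorder with long-range correlations}
\label{sinc}

We now specialise to the correlator studied in~\cite{Tes},
\begin{equation}
\chi_2(x)=\sigma_2\,\frac{\sin(2k_cx)}{x},
\label{sincchi}
\end{equation}
whose spectral density equals $\sigma_2/2$ on $[-b,b]$. In that work it was
combined with a fourth cumulant proportional to
$e^{-\beta(|x|+|y|+|z|)}$, and this was found to remove the threshold at
$2k_c$. No potential has these two properties. By Eq.~(\ref{sincchi}), $U$
equals its convolution with a smooth, rapidly decreasing function. Its fourth
cumulant is then smooth, whereas the exponential is not differentiable.
Theorem~1 shows that no admissible cumulant removes the threshold.

\subsection{Effect of the fourth cumulant}

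A genuine family of non-Gaussian potentials with correlator~(\ref{sincchi})
is
\[
U(x)=\sqrt{\sigma_2b}\,\sum_j\xi_j\,\frac{\sin b(x-x_j)}{b(x-x_j)},
\qquad x_j=\theta+\frac{\pi j}b .
\]
Here $\theta$ is uniform on $[0,\pi/b]$. The $\xi_j$ are independent copies
of a symmetric variable with unit variance, finite moments and fourth
cumulant $\Delta=\av{\xi^4}-3\ge-2$.

For $n=2$, the substitution $2\kappa=q_1+q_2$ turns the kernel of $F$ into
$1/[q_1q_2(q_1+q_2)]$. For smooth $\varphi$ supported in $J\subset(k_c,2k_c)$
we thus have $\varphi(D/2)\Phi_J=\sum_{j,l}\xi_j\xi_l\Phi_{jl}$, with
\[
\Phi_{jl}=\frac{\sigma_2}{4b}\int_{[-b,b]^2}
\varphi\Big(\frac{q_1+q_2}2\Big)
\frac{e^{iq_1x_j+iq_2x_l}}{q_1q_2(q_1+q_2)}\,dq_1dq_2 .
\]
The mean square of this sum over the $\xi_j$ is
$|\sum_j\Phi_{jj}|^2+2\sum_{j,l}|\Phi_{jl}|^2+\Delta\sum_j|\Phi_{jj}|^2$. The
first term vanishes by Poisson summation, since $b<q_1+q_2<2b$. Parseval's
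identity for the other two gives
\[
\frac{d\mu_2}{dk}=\frac{\pi\sigma_2^2}{8k^2}\left[
\int_{2k-b}^b\frac{dq}{q^2(2k-q)^2}
+\frac{\Delta}{4b}\Big(\int_{2k-b}^b\frac{dq}{q(2k-q)}\Big)^2\right].
\]
Writing $\ell=\ln[k_c/(k-k_c)]$, we obtain for $k_c<k<2k_c$
\begin{equation}
\frac{d\mu_2}{dk}=\frac{\pi\sigma_2^2}{32k^4}\left[
\frac{2k_c-k}{k_c(k-k_c)}+\frac{2\ell}{k}+\frac{\Delta\,\ell^2}{2k_c}\right].
\label{quartic}
\end{equation}
For $\Delta=0$ this agrees with the Gaussian formula of~\cite{Tes}, whose
integral $F_0(k)$ equals $\pi\ell/(4k)$ in this range. For binary variables
$\xi_j=\pm1$ one has $\Delta=-2$, and the coefficient is strictly smaller
than the Gaussian one throughout the interval. As measured by $\gamma$,
non-Gaussian statistics can therefore weaken localisation as well as
strengthen it.

\subsection{Bounded potentials}

The correlator~(\ref{sincchi}) can also be realised by a bounded potential.
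Take a smooth dyadic partition $\sum_{l\ge0}\varphi_l^2=\sigma_2/2$ of
$(-b,b)$, with $\varphi_l$ even and supported where $b-|q|$ is of order
$2^{-l}$. Let $\hat\varphi_l(x)=\int\varphi_l(q)e^{-iqx}dq$, and put
\[
U(x)=\sum_l\sqrt{L_l/2\pi}\,\sum_j\xi_{lj}\,\hat\varphi_l(x-\theta_l-jL_l).
\]
Here the signs $\xi_{lj}$ and the uniform shifts $\theta_l\in[0,L_l]$ are
independent. The periods $L_l\in[2^l,2^{l+1}]$ have rationally independent
inverses, which ensures ergodicity. The $l$-th term has spectral density
$\varphi_l^2$. It is bounded by $C2^{-l/2}$, because
$|\hat\varphi_l(x)|\le C2^{-l}(1+2^{-l}|x|)^{-2}$.

For any bounded $U$ there is also an estimate at fixed $k>(n-1)k_c$, which
covers the exponent $\lambda$. For small $\varepsilon$ and a real solution
$\psi$, the quantity ${\cal N}=|v|^2/\im\tilde m_+$, with
$v=\psi'-\tilde m_+\psi$, is comparable to $\psi^2+\psi'^2$. By
Eq.~(\ref{res}),
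\[
(\ln{\cal N})'=2\,\re(\rho_+\psi/v)+\im\rho_+/\im\tilde m_+=O(\varepsilon^n),
\]
uniformly in $x$ and in the realisation. Hence both $\gamma$ and $\lambda$ are
$O(\varepsilon^n)$, and neither can remain quartic beyond $4k_c$.

\section{Disorder of arbitrary strength}
\label{strong}

In this section $V=\varepsilon U$ is fixed, with $|V|\le B$. We no longer
assume that it is small.

\subsection{Upper bound}

Iterating Eq.~(\ref{rec}) writes $\tau_j$ as a sum of at most $4^{j-1}$ terms,
each containing $2j-1$ resolvents. Thus
$\|\varepsilon^j\tau_j\|_\infty\le\frac12\eta(B/\eta^2)^j$. For
$\eta^2\ge2B$ the series converges to a solution of the Riccati equation with
real part at most $-\eta/2$, which must be $m$. For $\eta^2<2B$ we use instead
Eq.~(\ref{born}) with $N=1$, which gives
$|w-i\kappa|\le B/(2\eta)+B^2/(4k\eta^2)$. In both cases, for $k\ge\sqrt B$,
the function $h=w-i\kappa-\sum_{j<2n}\varepsilon^jw_j$ satisfies
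\[
|h|\le2n\eta\,(2B/\eta^2)^{2n}.
\]

Let $K\ge\sqrt B$ and choose $n$ so that $(n-1)k_c<K\le nk_c$. By
Sec.~\ref{lead}, the boundary value of $-\re h$ on $[K,K+2L]$ is $\gamma$.
Consider the polynomial $\varphi(\kappa)=[(\kappa-K)(K+2L-\kappa)]^{4n}$. On
the semicircle which has this interval as its diameter,
$|\varphi|=(2L\eta)^{4n}$, and this compensates the singularity of $h$. We
apply Cauchy's theorem to $\varphi(\kappa)h(\kappa+i\eta')$ and let
$\eta'\to0$, obtaining
\[
\int_K^{K+2L}\varphi\gamma\,dk\le2\pi nL^2(2L)^{4n}(2B)^{2n}.
\]
On the middle half of the interval $\varphi\ge(3L^2/4)^{4n}$, so that
\[
\int_{K+L/2}^{K+3L/2}\gamma\,dk\le2\pi nL^2\,(15B/L^2)^{2n}.
\]
Taking $L=K/\ln K$ and summing over such intervals, we arrive at
\begin{equation}
\ln\Gamma(K)\le-(4-o(1))\,\frac K{k_c}\ln K .
\label{upper}
\end{equation}

\subsection{A bound on the local Green function}

For the lower bound we show that a small $\Gamma$ imposes strong constraints
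on each realisation. From now on we replace $V$ by $V+B\ge0$, while $\Gamma$
keeps its previous meaning. This only shifts the energy. For large $j$, the
integral of the new Lyapunov exponent over $k>j-1$ is at most $\Gamma(j-2)$.

Let $G(x;\kappa)$ be the diagonal of the Green function on the whole line,
which is analytic for $\eta>0$. If $m_-$ is the analogue of $m$ at $-\infty$,
then $G=1/(m_--m)$ and $G'/G=m+m_-$. The resolvent has norm at most
$\eta^{-2}$. By the resolvent identity, both $|G|$ and $\int|G(x,y)|^2dy$ are
then bounded by $C\eta^{-s}$ for $0<\eta\le1$, with fixed $s$ and uniformly in
$k$. Hence the stationary process $G_f=\re G[f]$ obeys $|G_f|\le C\|f\|$,
where $\|f\|=\|f\|_{C^{s+1}}$ and the support of $f$ has diameter at most 4.

Now let $f\ge0$ be supported in $[j-1,j+1]$, with $j\ge2$. Perturb $V$ to
$V+tA$, where $A$ is real and stationary, $|A|\le1$ and $|t|\le1$. The
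resolvent norm is at most $1/(2k\eta)$, so the above bounds persist for
$k\ge1$. The derivative $\dot m=\partial_tm$ satisfies
$\dot m'+2m\dot m=A$, whence $(G\dot m)'=GA+\dot m$. Averaging gives the
Johnson--Moser formula~\cite{JM}, $\partial_tw=-\av{AG}$. A second
differentiation gives
$|\partial_t^2w|\le\av{\int|G(0,y)|^2dy}\le C\eta^{-s}$. By Taylor's formula
and Eq.~(\ref{bv}), the perturbed exponent $\gamma_t$ satisfies
\[
0\le\int f\gamma_t\,dk\le\int f\gamma_0\,dk+t\av{AG_f}+C\|f\|\,t^2 .
\]
We choose $A=-\,\mathrm{sign}\,G_f$ and $t=\av{|G_f|}/(2C\|f\|)$. For large
$j$ the result is
\begin{equation}
\av{|G_f|}\le C\|f\|\,\Gamma(j-2)^{1/2}.
\label{glaeser}
\end{equation}
This step is Glaeser's argument~\cite{Glaeser} for bounding the gradient of a
non-negative function by its square root.

We apply Eq.~(\ref{glaeser}) to the coefficients of the expansion
\[
-2i\kappa G\sim g=\sum_{l\ge0}R_l(x)E^{-l},\qquad E=\kappa^2,\quad R_0=1 .
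\]
These are the Gelfand--Dickey polynomials~\cite{GD}. They are real
polynomials in $V$ and its derivatives, of degree $l$, so that
$R_l\in{\cal B}_{lb}$. They are determined by the formal identity
\begin{equation}
(E-V)g^2+\tfrac12gg''-\tfrac14g'^2=E,
\label{quad}
\end{equation}
whose derivative gives
\begin{equation}
R_l'''=4VR_l'+2V'R_l-4R_{l+1}' .
\label{lin}
\end{equation}
The expansion is uniform as $|\kappa|\to\infty$ in $\eta\ge1$. Indeed, all
derivatives of $V$ are bounded, so the truncated high-energy series for $\tau$
is $O(\kappa^{-1})$ and solves the Riccati equation up to an arbitrarily high
power of $1/\kappa$. Since $(2\kappa-D)^{-1}$ has norm at most $1/2$, the
contraction principle gives an error of the same order, and likewise for
$m_-$.

It follows that
\begin{equation}
\frac\pi2R_l=\lim_{t\to0^+}\re G\big[k^{2l}e^{-tk^2}\big].
\label{mom}
\end{equation}
To see this, move the integral to the line $\eta=1$ and insert the expansion.
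The terms which precede $R_l$ are odd entire functions and give zero. The term
$R_l$ gives $(i/2)(-i\pi)R_l$. The remainder is analytic and
$O(\kappa^{-3})$ in $\eta\ge1$, so its integral tends to zero.

We split Eq.~(\ref{mom}) with a partition of unity on the intervals
$[j-1,j+1]$, noting that $\re G$ is even in $k$. The $j$-th test function has
norm at most $C(l+1)^{s+1}(j+1)^{2l}$, uniformly in $t\le1$.
Eq.~(\ref{glaeser}) and Bernstein's inequality then give
\[
\av{|R_l|+|R_l'|+|R_l''|}\le
C(l+1)^{s+3}\sum_{j\ge1}(j+1)^{2l}\,\Gamma(j-2)^{1/2},
\]
where $\Gamma$ is replaced by 1 in finitely many initial terms. We divide by
$(l+1)^2$ times the right-hand side and sum over $l$. The sum has finite mean,
so it is finite for almost every realisation. Since
$(l+1)^{s+5}(j+1)^{2l}\le Cj^{s+5}(j+2)^{2l}$, we conclude that for all $l$
\begin{equation}
|R_l(0)|+|R_l'(0)|+|R_l''(0)|\le\sum_{j\ge1}a_jj^{2l},\qquad
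a_j=Cj^{s+5}\,\Gamma(j-4)^{1/2}.
\label{data}
\end{equation}
The same convention holds for small $j$, and $C$ now depends on the
realisation.

\subsection{Continuation to complex positions}

Each realisation of $V$ is entire, of exponential type at most $b$, and
bounded on the real axis. Its type $b'$ is invariant under translations, hence
almost surely constant. The bound $|V(iy)|\le2Be^{b'|y|}$ and Eq.~(\ref{low})
force $b'=b$. Such functions have completely regular growth~\cite{Levin}, so
that $M(r)=\max_{|z|=r}|V(z)|$ satisfies $\ln M(r)\sim br$. We fix one
realisation with this property and with property~(\ref{data}).

The function $\ln M(r)$ is convex in $\ln r$. Comparing the radii $r/2$, $r$
and $2r$, we find for large $r$ that $M(t)\le M(r)e^{-b(r-t)/3}$ for $t\le r$,
and that $M(r+2)\le CM(r)$. Writing $M=M(r)$, we thus have
$\int_0^{r+2}\sqrt{M(t)}\,dt\le C\sqrt M$.

Eq.~(\ref{lin}) is a linear differential equation for the sequence $(R_l)$. By
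Eq.~(\ref{data}), its initial data can be split into parts labelled by $j$,
the $j$-th part having size at most $a_j$ in the norm
$\|y\|_{(j)}=\sup_lj^{-2l}|y_l|$. In this norm the shift $l\to l+1$ is bounded
by $j^2$.

Let $y(z)$ be the entire solution generated by the $j$-th part, and put
$\omega(t)=2j+3\sqrt{M(t+1)}$. Along a ray $|z|=t$, the largest of the norms
of $y$, $y'/\omega$ and $y''/\omega^2$ has logarithmic derivative at most
$\omega$. This is because $\omega$ increases, $|V|$ and $|V'|$ are at most
$M(t+1)$, and $\omega^2\ge4j^2+6M(t+1)$.

By Eq.~(\ref{upper}) the sum of these solutions over $j$ converges locally
uniformly. It equals $(R_l)$, because Eq.~(\ref{lin}) determines all Taylor
coefficients at the origin from the initial data. Therefore
\begin{equation}
|R_l(z)|\le e^{C\sqrt M}\sum_{j\ge1}a_jj^{2l}e^{2j(r+1)}
\qquad(|z|\le r+1).
\label{prop}
\end{equation}

\subsection{Lower bound}

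Fix $0<\delta<1$ and suppose that, for arbitrarily large $K$,
\begin{equation}
\ln\Gamma(k)<-(4+\delta)\frac k{k_c}\ln k\qquad
\mbox{for all }k\in[K,K^{1+\delta}].
\label{hyp}
\end{equation}
We shall derive a contradiction. Choose $r$ so that
$\sqrt M=K^{1+\delta/2}$; then $2j(r+1)=(1+o(1))(j/k_c)\ln M$. Put
$j_1=M^{(1-\delta/8)/2}$, which exceeds $K+4$ for large $K$. For $j>j_1$,
\[
a_je^{2j(r+1)}\le e^{-cj\ln M}.
\]
When $j-4\le K^{1+\delta}$ this follows from Eq.~(\ref{hyp}), since
$(1+\delta/4)(1-\delta/8)>1$. For larger $j$ it follows from
Eq.~(\ref{upper}), since $1+\delta>1+\delta/2$.

The terms with $j>j_1$ in the sum~(\ref{prop}) thus add up to at most
$(Cl/\ln M)^{2l}$, and the others to at most $j_1^{2l}e^{\sqrt M}$. Let $N$ be
the integer part of $(M/\ln\ln M)^{1/2}$. For $N\le l\le2N$ and $|z|\le r+1$
we obtain
\begin{equation}
|R_l(z)|\le(\vartheta M)^l,\qquad
\vartheta=\frac{e^{C\sqrt{\ln\ln M}}}{\ln M}\to0 .
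\label{small}
\end{equation}

Next, choose $z_0$ with $|z_0|=r$ and $|V(z_0)|=M$. Since $|V|\le CM$ for
$|z-z_0|\le1$, there is a constant $c_0\le1/4$ such that $|V|\ge M/2$ for
$|z-z_0|\le c_0$. For $l\le\sqrt M$, let $A_l$ be the maximum of $|R_l|$ on the
disc of radius $1-l/(2\sqrt M)$ about $z_0$. Eq.~(\ref{quad}) and Cauchy's
estimates give
\[
2A_{l+1}\le\sum_{p=1}^lA_pA_{l+1-p}+CM\sum_{p=0}^lA_pA_{l-p}.
\]
Thus $A_l/(CM)^l$ is majorised by the $l$-th Taylor coefficient of the solution
of $2(\alpha-1)=(\alpha-1)^2+t\alpha^2$ with $\alpha(0)=1$, which is analytic
at $t=0$. Hence
\begin{equation}
|R_l(z)|\le(CM)^l\qquad(l\le2N,\ |z-z_0|\le1/2).
\label{crude}
\end{equation}

Consider the truncated series $g_N(z)=\sum_{l\le2N}R_l(z)E^{-l}$. Its mean over
the circle $|E|=M/100$ is 1, so we can choose $E$ on this circle with
$|g_N(z_0)|\ge1$. When $g_N$ is inserted in Eq.~(\ref{quad}), the only
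products of $R_p$ and $R_{p'}$ which do not cancel have $p+p'\ge2N$. One of
the two factors then obeys Eq.~(\ref{small}), and the other
Eq.~(\ref{crude}). Their total is at most $CN^2M(C\vartheta)^N=o(M)$, so that
\begin{equation}
(E-V)g_N^2+\tfrac12g_Ng_N''-\tfrac14g_N'^2=E+o(M)\qquad(|z-z_0|\le c_0).
\label{approx}
\end{equation}

We finish with a maximum-modulus argument of Wiman--Valiron
type~\cite{Hayman}. By Eq.~(\ref{crude}), the function
$\nu(t)=\max_{|z-z_0|\le t}|g_N|$ lies between 1 and $e^{C_1N}$ for
$t\le c_0$, with $C_1$ an integer. Put $u=c_0/(C_1N)$. At least one of the
radii $t=0,u,\ldots,c_0-u$ satisfies $\nu(t+u)\le e\,\nu(t)$.

At a point of that disc where $|g_N|=\nu(t)$, Cauchy's estimates give
$|g_N'|\le CN|g_N|$ and $|g_N''|\le CN^2|g_N|$. Dividing Eq.~(\ref{approx}) by
$g_N^2$, whose modulus is at least 1, we find
\[
\frac{49M}{100}\le|E-V|\le\frac M{100}+o(M)+CN^2 .
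\]
This is impossible, because $N^2=o(M)$. Hypothesis~(\ref{hyp}) therefore fails
for all large $K$, and we have proved our second result.

\medskip\noindent{\bf Theorem 2.} {\it Let $U$ satisfy the assumptions of
Sec.~\ref{form} and be bounded, and let $\varepsilon>0$ be arbitrary. For every
$0<\delta<1$ and all sufficiently large $K$,
\[
\Gamma(K)\le\exp\Big[-(4-\delta)\frac K{k_c}\ln K\Big],
\]
and there is a $k\in[K,K^{1+\delta}]$ such that
\[
\Gamma(k)\ge\exp\Big[-(4+\delta)\frac k{k_c}\ln k\Big].
\]
In particular Eq.~(\ref{main2}) holds, and $\gamma$ is positive on a set of
positive measure above any given energy.}

\medskip
The cosine potential provides a check. Its $n$-th gap lies near $k=nk_c$ and
has width $\exp[-(2+o(1))n\ln n]$~\cite{AS}. The integral of $\gamma$ across a
gap scales as the square of the width, in agreement with Eq.~(\ref{main2}).
Theorem~2 shows that the same rate governs all bounded band-limited ergodic
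potentials, whether periodic, quasi-periodic or random, including the
realisation of correlator~(\ref{sincchi}) given in Sec.~\ref{sinc}.

\section{Conclusions}
\label{concl}

We have shown that the quadratic-to-quartic transition of~\cite{Tes} is the
first of an infinite sequence, whose positions depend only on the end point of
the power spectrum. The higher cumulants determine the coefficient of
$\varepsilon^{2n}$ below the $n$-th threshold. They can raise or lower it, but
they cannot make it vanish identically near the threshold or extend it beyond.
For bounded disorder of any strength, the Lyapunov exponent does not vanish
identically above any energy, and its high-energy decay determines $k_c$.

The generality of these results has a price. They concern averages over
energy, and they do not distinguish localised states from spectral gaps, since
periodic potentials satisfy our assumptions. Theorem~1 does not describe the
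crossover just above a threshold, where the coefficient~(\ref{quartic})
diverges. Finally, we have not determined whether the upper limit in
Eq.~(\ref{main2}) is always a limit.

\end{document}
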